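# An elementary proof of Evans's theorem on the critical Ising states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans proved that the critical Ising transfer matrix state and the ground state of the critical Ising chain have trivial algebra object, satisfy half-line Haag duality, have factorial half-line algebras, and are conjugate by an exponentially local automorphism. We prove the whole theorem directly in Fock space. The proof uses no equivalence criteria for quasifree states, twisted duality, modular theory or Lieb–Robinson bounds. An independent appendix shortens the proof of his companion theorem on Temperley–Lieb–Jones chains.

## 1. Introduction

### The theorem

Let $\mathcal A=\bigotimes_{\mathbb Z}M_2(\mathbb C)$, let $\Lambda=\bigotimes\operatorname{Ad}\sigma_z$ be the spin flip, and let $B=\mathcal A^\Lambda$. Fix $K>0$. For a finite interval $J$ put

$$\mathsf X_J=\sum_{j,j+1\in J}\sigma_x^{j}\sigma_x^{j+1},\qquad \mathsf Z_J=\sum_{j\in J}\sigma_z^{j},$$

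$$T_J^c=e^{K\mathsf X_J/2}e^{K\mathsf Z_J}e^{K\mathsf X_J/2},\qquad T_J^\sharp=e^{(\mathsf X_J+\mathsf Z_J)/2}.$$

Both matrices commute with the spin flip and have positive entries in the $\sigma_x$ basis. Their Perron–Frobenius vectors therefore define $\Lambda$-invariant states. We show in §2 that these converge as $J\uparrow\mathbb Z$. The limit $\phi_c$ is the critical transfer matrix state of [2]. The limit $\phi_\sharp$, being a limit of finite-volume ground states, is the unique ground state of the critical chain [3].

A state $\phi$ that is pure on $B$ has an algebra object $H_\phi\in\mathrm{DHR}(B)$, the internal end of the GNS representation of $\phi|_B$ [4].

**Theorem 1** (Evans [1, Theorem 1.1]). *Let $\phi$ be $\phi_c$ or $\phi_\sharp$, and let $\pi$ be the GNS representation of $\phi|_B$.*

1. *$\pi$ is irreducible and $H_\phi=\mathbf 1$.*
2. *$\pi(B_L)''$ is a factor for every half-line $L$.*
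3. *$\pi(B_L)'=\pi(B_{L^c})''$ for every half-line $L$.*
4. *There is an automorphism $\alpha$ of $\mathcal A$, commuting with $\Lambda$ and with translations, such that $\phi_\sharp=\phi_c\circ\alpha$. For each $0<\mu<-\log\tanh^2K$ there is $C_\mu$ such that*
$$\operatorname{dist}\big(\alpha^{\pm1}(x),\mathcal A_{I^{(r)}}\big)\le C_\mu e^{-\mu r}\|x\|$$
*for all finite intervals $I$, all $x\in\mathcal A_I$ and all integers $r\ge0$. Here $I^{(r)}$ is the $r$-neighbourhood of $I$.*

As in [1], the proofs of (1)–(3) do not use (4).

### Previous proofs

The only earlier proof of Theorem 1 that I know is Evans's. It rests on three groups of substantial results.

- Parts (1) and (2) use Araki's Hilbert–Schmidt criterion [5], the Araki–Evans $\mathbb Z_2$-index criteria, and the Hilbert–Schmidt computations of [2, 3].
- Part (3) uses twisted duality. Its proofs by Foit [6] and by Baumgärtel, Jurke and Lledó [7] use Tomita–Takesaki theory.
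- Part (4) uses Araki's extension of quasifree dynamics to the spin algebra, and Lieb–Robinson bounds [8].

For the full spin algebra, half-chain duality was deduced from twisted duality in [9]. Liu and van Luijk [10] give another route to it, through conditional entropy and approximate Petz recovery.

### What is new

The statement is Evans's. The contribution here is a direct argument in place of each group of results.

- One explicit central sequence excludes both bosonic sectors, for both states. Factoriality follows in a few lines (§3).
- Duality follows because the off-diagonal entries of the covariance matrix are imaginary, so that even tensor powers of its off-diagonal block are real (§4). This is the main simplification.
- One Duhamel estimate both constructs $\alpha$ and proves its locality (§5).

We use the Jordan–Wigner transformation, the Fock representation and Wick's theorem. From the categorical framework we take only the definition of $H_\phi$ and the fact that $\mathrm{DHR}(B)$ has four simple objects [4, 11].

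## 2. The two states

### Majorana operators

Let $m_k$, $k\in\mathbb Z$, be anticommuting self-adjoint unitaries, with site $j$ carrying $m_{2j-1}$ and $m_{2j}$. The Jordan–Wigner transformation identifies $B$ with the even part of the CAR algebra they generate. This even part is generated by the elements

$$g_k=im_km_{k+1},\qquad g_{2j-1}=\sigma_z^{j},\qquad g_{2j}=\sigma_x^{j}\sigma_x^{j+1}.$$

Let $(\varepsilon_k)$ be the standard basis of $\ell^2(\mathbb Z)$. The words *real* and *imaginary*, and the bar, refer to entries in this basis. Inner products are linear in the second variable. Put $m(u)=\sum u_km_k$, so that $\|m(u)\|\le\sqrt2\|u\|$. Write $\hat J$ for the set of Majorana indices of $J$. For an operator $M$ on $\ell^2(\mathbb Z)$, write $M_J$ for its compression to $\ell^2(\hat J)$.

Let $E$ be a projection with $\bar E=1-E$. There is exactly one state $\omega_E$ with $\omega_E(m(u)^*m(u))=0$ for all $u\in\ker E$. It is the vacuum state of the irreducible representation

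$$m(u)=\sqrt2\,\big(c^*(Eu)+c(E\bar u)\big)$$

on the antisymmetric Fock space over $\operatorname{ran}E$ [12, §5.2]. In particular $\omega_E(m(u)^*m(v))=2\langle u,Ev\rangle$.

Averaging over parity shows that $B$ is weakly dense in the algebra of operators commuting with parity. So the even and odd subspaces carry inequivalent irreducible representations of $B$. The even one is the GNS representation of $\omega_E|_B$, with cyclic vector the vacuum $\Omega$.

### One-particle operators

Define self-adjoint unitaries $X$ and $Z$ by

$$\varepsilon_k\mapsto-i\varepsilon_{k+1},\qquad \varepsilon_{k+1}\mapsto i\varepsilon_k,$$

with $k$ even for $X$ and $k$ odd for $Z$. The anticommutation relations give

$$[\mathsf X_J,m(u)]=2m(X_Ju),\qquad[\mathsf Z_J,m(u)]=2m(Z_Ju).\tag{1}$$

Under $\varepsilon_k\mapsto e^{ikp}$, the operator $h=X+Z$ becomes multiplication by $2\sin p$. Hence $h$ is injective, and the Fourier series of the square wave gives

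$$(\operatorname{sgn}h)_{jk}=\begin{cases}\dfrac{2i}{\pi(k-j)},&k-j\text{ odd},\\[4pt] 0,&k-j\text{ even}.\end{cases}\tag{2}$$

The real unitary $S=XZ$ sends $\varepsilon_k$ to $-\varepsilon_{k+2}$ for odd $k$ and to $-\varepsilon_{k-2}$ for even $k$. It satisfies $hS=S^*h$. Put $a=\tanh^2K$ for $\phi_c$ and $a=0$ for $\phi_\sharp$, and let

$$D=\tfrac14\big(\log(1+aS)-\log(1+aS^*)\big),\qquad w=e^D.$$

Then $D$ is real and antisymmetric, it commutes with the shift by two, and $|D_{jk}|\le a^{|j-k|/2}$. The rotation $w$ is that of [1, §5], written in Majorana coordinates.

**Lemma 2.** *In both cases the finite-volume states converge to the $\Lambda$-invariant state whose restriction to $B$ is $\omega_E|_B$, where*

$$E=\tfrac12\big(1-w\,(\operatorname{sgn}h)\,w^*\big).\tag{3}$$

*Proof.* By (1), $T_Jm(u)T_J^{-1}=m(U^{(J)}u)$, where $U^{(J)}$ converges strongly to the positive invertible operator

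$$U=e^{KX}e^{2KZ}e^{KX}\quad\text{or}\quad U=e^h,$$

respectively. We claim that $\operatorname{sgn}(U-U^{-1})=w(\operatorname{sgn}h)w^*$. This is clear in the second case. In the first, $X^2=Z^2=1$ gives

$$\frac{U-U^{-1}}{2\sinh(2K)\cosh^2K}=(1+a)X+Z+aXZX=(1+aS)h.$$

(This operator corresponds to Suzuki's commuting Hamiltonian [13].) Now $1+aS=w^2|1+aS|$ and $wh=hw^*$, so $(1+aS)h=w\,|1+aS|\,h\,w^*$. Since $|1+aS|$ is positive, invertible and commutes with $h$, the claim follows. Thus $\ker E$ is the spectral subspace $\{U>1\}$. Also $\bar E=1-E$, by (2).

Let $\Omega_J$ be the Perron–Frobenius vector. For $u\in\ell^2(\hat J)$ we have

$$m(U^{(J)}u)\Omega_J=\|T_J\|^{-1}T_J\,m(u)\Omega_J,$$

and this vector has norm at most $\|m(u)\Omega_J\|$. Extend the vector states to the CAR algebra and let $\omega$ be a weak$^*$ limit point. The seminorm $|u|_\omega=\omega(m(u)^*m(u))^{1/2}$ then satisfies $|Uu|_\omega\le|u|_\omega$. For $u\in\ker E$,

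$$|u|_\omega\le|U^{-n}u|_\omega\le\sqrt2\,\|U^{-n}u\|\longrightarrow0.$$

So $\omega=\omega_E$, which proves convergence on $B$. All the finite-volume states vanish on $\Lambda$-odd elements. ∎

In particular $\pi$ is irreducible and $\phi$ is translation invariant. It therefore suffices to treat the half-lines $L=(-\infty,0]$ and $R=[1,\infty)$. The algebra $B_L$ is generated by the $g_k$ with $k<0$, and $B_R$ by those with $k>0$.

## 3. The algebra object and factoriality

Let $\theta_k$ be the automorphism of $B$ induced by $m_l\mapsto-m_l$ for $l\le k$. It changes the sign of $g_k$ and fixes the other generators. Since $\theta_k\theta_{k+2}=\operatorname{Ad}g_{k+1}$, it is localized and transportable. Hence

$$\mathrm{id},\qquad\theta_0,\qquad\theta_1,\qquad\theta_0\theta_1=\operatorname{Ad}m_1$$

define simple objects of $\mathrm{DHR}(B)$, usually called $\mathbf 1,e,m,f$. By the definition of the internal end, the multiplicity in $H_\phi$ of such an automorphism $\rho$ is the dimension of the space of intertwiners from $\pi$ to $\pi\circ\rho$.

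**Lemma 3.** *For $\rho=\theta_0$, $\theta_1$ or $\theta_0\theta_1$, there is no nonzero intertwiner from $\pi$ to $\pi\circ\rho$.*

*Proof.* The representation $\pi\circ\operatorname{Ad}m_1$ is equivalent to the representation on the odd subspace. This settles the third case.

Let $u_n$ and $v_n$ be the normalized indicator functions of $\{-2n+1,\dots,0\}$ and $\{2,\dots,2n+1\}$. The self-adjoint unitaries $b_n=i\,m(u_n)m(v_n)\in B$ satisfy

$$\theta_0(b_n)=\theta_1(b_n)=-b_n,\qquad\|[b_n,m_k]\|\le\sqrt{2/n}\quad\text{for all }k.$$

We have $(1+S)u_n\to0$, and $w^*$ is a continuous function of $S$ with value $1$ at $-1$. So $w^*u_n-u_n\to0$, and likewise for $v_n$. By (3),

$$\phi(b_n)=-i\langle u_n,(\operatorname{sgn}h)v_n\rangle+o(1).$$

By (2), the main term is a sum over $2n^2$ pairs at odd distance, and every distance is at most $4n$. It is therefore at least

$$\frac1{2n}\cdot2n^2\cdot\frac{2}{4\pi n}=\frac1{2\pi}.$$

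A weak limit point of $\pi(b_n)$ commutes with $\pi(B)$, so it is a scalar $\lambda\ge1/(2\pi)$. An intertwiner $W$ for $\theta_0$ or $\theta_1$ anticommutes with every $\pi(b_n)$. Hence $\lambda W=-\lambda W$ and $W=0$. ∎

**Proof of Theorem 1(1).** The four automorphisms form a group, and by Lemma 3 only the identity is inner. So they represent all four simple objects. By Lemma 3 again, $H_\phi$ consists of a single copy of $\mathbf 1$, whose algebra structure is unique. ∎

**Proof of Theorem 1(2).** Let $W$ commute with $\pi(g_k)$ for all $k\ne0$. Then so do

$$W_\pm=\tfrac12\big(W\pm\pi(g_0)W\pi(g_0)\big),$$

because $g_0g_kg_0=\pm g_k$. The operator $W_+$ also commutes with $\pi(g_0)$, so it is a scalar. The operator $W_-$ anticommutes with $\pi(g_0)$, so it intertwines $\pi$ with $\pi\circ\theta_0$ and vanishes. Thus

$$\pi(B_L)'\cap\pi(B_R)'=\mathbb C1.\tag{4}$$

The centres of $\pi(B_L)''$ and $\pi(B_R)''$ lie in this intersection. ∎

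## 4. Haag duality

The idea of reducing a commutation theorem to the reality of inner products is due to Rieffel and van Daele [14]. Here the reality can be checked directly.

**Lemma 4.** *If $x\in\pi(B_L)'$ and $y\in\pi(B_R)'$ are self-adjoint, then $\langle x\Omega,y\Omega\rangle$ is real.*

*Proof.* Fix an even $n$, and let $\xi,\eta\in(\operatorname{ran}E)^{\otimes n}\subset\ell^2(\mathbb Z^n)$ be the $n$-particle components of $x\Omega$ and $y\Omega$. It suffices to show that $\langle\xi,\eta\rangle$ is real. Let $Q$ be the projection of $\ell^2(\mathbb Z)$ onto the indices $k\le0$.

*Step 1: the vectors $Q^{\otimes n}\xi$ and $(Q^\perp)^{\otimes n}\eta$ have entries in $i^{n/2}\mathbb R$.*

Consider the normal-ordered product

$$W=i^{n/2}\,{:}\,m_{j_1}\cdots m_{j_n}\,{:}\;.$$

By Wick's theorem it is an even polynomial in $m_{j_1},\dots,m_{j_n}$. It is self-adjoint, since reversing the order of the factors gives the sign $(-1)^{n/2}$. Only the creation operators contribute to $W\Omega$, so $\xi(j_1,\dots,j_n)$ is a positive multiple of $i^{n/2}\langle W\Omega,x\Omega\rangle$.

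If all the indices are $\le0$, then $W$ and $x$ are commuting self-adjoint operators, so $\langle W\Omega,x\Omega\rangle$ is real. The same argument applies to $y$ when all the indices are positive.

*Step 2: a family of real pairings.*

On $\operatorname{ran}E$ put $A=EQE$ and $G=A(1-A)$. Since $E+\bar E=1$, the block $F=QEQ^\perp$ is imaginary. Multiplying out gives

$$EF(F^*F)^sE=G^{s+1}\qquad(s\ge0).$$

So for any real polynomial $p$ with $p(0)=0$ we have $p(G)=EVE$, where $V=QVQ^\perp$ is bounded and imaginary. As $n$ is even, $V^{\otimes n}$ is real. By Step 1,

$$\langle\xi,p(G)^{\otimes n}\eta\rangle=\big\langle Q^{\otimes n}\xi,\;V^{\otimes n}(Q^\perp)^{\otimes n}\eta\big\rangle\in\mathbb R.$$

Take $p(t)=1-(1-t)^s$ and let $s\to\infty$. Then $p(G)\to(1-P_1)(1-P_0)$ strongly, where $P_\lambda$ is the projection onto $\ker(A-\lambda)$. Hence

$$\big\langle(1-P_1)^{\otimes n}\xi,\;(1-P_0)^{\otimes n}\eta\big\rangle\in\mathbb R.\tag{5}$$

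*Step 3: the projections in (5) can be dropped.*

If $u\in\operatorname{ran}P_1$, then $Eu=Qu=u$, so $m(u)m(u)^*=2c^*(u)c(u)$ belongs to $B_L$. This operator kills $\Omega$ and commutes with $x$. Therefore $c(u)x\Omega=0$ for every such $u$, which gives $(1-P_1)^{\otimes n}\xi=\xi$. In the same way $(1-P_0)^{\otimes n}\eta=\eta$. ∎

**Proof of Theorem 1(3).** By Lemma 4 and linearity,

$$\langle\Omega,[x,y]\Omega\rangle=0\qquad\text{for all }x\in\pi(B_L)',\ y\in\pi(B_R)'.$$

Let $l,l'\in\pi(B_L)$ and $r,r'\in\pi(B_R)$. Then $r^*xr'\in\pi(B_L)'$ and $l^*yl'\in\pi(B_R)'$, so

$$\langle lr\Omega,[x,y]\,l'r'\Omega\rangle=\langle\Omega,[r^*xr',\,l^*yl']\Omega\rangle=0.$$

By (4), the vectors $lr\Omega$ span a dense subspace. Hence $[x,y]=0$, which says that $\pi(B_L)'\subseteq\pi(B_R)''$. The reverse inclusion is locality. Taking commutants exchanges $L$ and $R$. ∎

## 5. The conjugacy

**Proof of Theorem 1(4).** Take $a=\tanh^2K$. For a finitely supported real antisymmetric matrix $M$, put

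$$\Phi(M)=\tfrac14\sum_{j,k}M_{jk}m_jm_k\in B.$$

This element is skew-adjoint, and $[\Phi(M),m(u)]=m(Mu)$. Consequently $\operatorname{Ad}e^{\Phi(M)}$ sends $m(u)$ to $m(e^Mu)$ and $\Phi(M')$ to $\Phi(e^MM'e^{-M})$. Let $\alpha_J$ be the inner automorphism $\operatorname{Ad}e^{\Phi(D_J)}$ of $\mathcal A$.

Put $\nu=\mu/2$ and use the submultiplicative norm

$$|M|_\nu=\sum_{n\in\mathbb Z}e^{\nu|n|}\sup_j|M_{j,j+n}|.$$

Since $ae^\mu<1$, the number $d=|D|_\nu$ is finite.

Let $x\in\mathcal A_I$ and $I^{(r)}\subseteq J\subseteq J'$. Put $V=D_{J'}-D_J$ and $V^t=e^{-tD_J}Ve^{tD_J}$. Differentiating $\operatorname{Ad}\big(e^{(1-t)\Phi(D_{J'})}e^{t\Phi(D_J)}\big)(x)$ in $t$ gives

$$\|\alpha_{J'}(x)-\alpha_J(x)\|\le\int_0^1\|[\Phi(V^t),x]\|\,dt\le\frac{\|x\|}2\sup_{0\le t\le1}{\sum_{j,k}}'|V^t_{jk}|.$$

The primed sum runs over the pairs for which the segment between $j$ and $k$ meets $\hat I$. For every other pair, $m_jm_k$ is a Pauli string on one side of $I$ and commutes with $x$.

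Now expand

$$V^t_{jk}=\sum_{p,p'}(e^{-tD_J})_{jp}\,V_{pp'}\,(e^{tD_J})_{p'k}.$$

In a nonzero term, one of $p,p'$ lies outside $\hat J$. Call it $p_0$. The path $j\to p\to p'\to k$ passes through $p_0$ and meets $\hat I$, so its length is at least $\operatorname{dist}(p_0,\hat I)$. Fix $p_0$ and sum over the three increments of the path. Since $|D_J|_\nu\le d$ and $|V|_\nu\le d$, this gives

$${\sum_{j,k}}'|V^t_{jk}|\le2de^{2d}\sum_{p_0\notin\hat J}e^{-\nu\operatorname{dist}(p_0,\hat I)}\le\frac{4de^{2d}}{e^\nu-1}\,e^{-\mu r}.$$

With $C_\mu=2de^{2d}/(e^\nu-1)$ we obtain

$$\|\alpha_{J'}(x)-\alpha_J(x)\|\le C_\mu e^{-\mu r}\|x\|.\tag{6}$$

Replacing $D$ by $-D$ gives the same bound for the inverses.

Thus $\alpha_J$ and $\alpha_J^{-1}$ converge pointwise in norm to mutually inverse automorphisms $\alpha$ and $\alpha^{-1}$. Taking $J=I^{(r)}$ and $J'\uparrow\mathbb Z$ in (6) gives the locality bound, since $\alpha_J^{\pm1}(x)\in\mathcal A_J$. Each $\alpha_J$ commutes with $\Lambda$, and translation conjugates $\alpha_J$ to $\alpha_{J+1}$. So $\alpha$ commutes with $\Lambda$ and with translations.

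Finally, $e^{D_J}\to w$ strongly, so $\alpha$ acts on $B$ through $m(u)\mapsto m(wu)$. By (3), $\phi_c\circ\alpha=\phi_\sharp$ on $B$. Both states vanish on $\Lambda$-odd elements, so they are equal. ∎

This completes the proof of Theorem 1.

## Appendix. The Temperley–Lieb–Jones chains

Let $k\ge2$ and $\delta=2\cos\frac{\pi}{k+2}$. Let $\mathcal C$ be the even part of the unitary Temperley–Lieb–Jones category with loop value $\delta$. It is generated by the two-strand object $Y$, which contains $\mathbf 1$. Let $B_k$ be the chain with local algebras $\operatorname{End}(Y^{\otimes J})$, and let $e_i$ be $\delta^{-1}$ times the cup–cap on strands $i,i+1$.

The Hamiltonian $\mathsf h_J=-\sum e_i$ acts on $\operatorname{Hom}(\mathbf 1,Y^{\otimes J})$. In the path basis, $-\mathsf h_J$ is nonnegative and irreducible, and the row of cups is a multiple of a basis vector. So the ground vector $\Omega_J$ is unique and is not orthogonal to the row of cups.

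**Theorem 5** (Evans [1, Theorem 1.2]). *The vector states of $\Omega_J$ converge to a pure state $\omega$ that is invariant under site translations, and $H_\omega=\mathbf 1$ in $\mathrm{DHR}(B_k)\simeq\mathcal Z(\mathcal C)$. For $k=2$, $\omega=\phi_\sharp|_B$.*

The simplification here is more modest. We keep Evans's loop strategy, his purity argument and his reduction to charged correlations. We also keep one deep input.

> **[15, Theorem 1.5].** For the quantum random-cluster model with $1\le q\le4$ and bridge-to-cut ratio $q$, the free and wired infinite-volume limits coincide and have no infinite cluster.

We dispense with the crossing estimates, the Hilbert affine modules and the explicit description of $\mathcal Z(\mathcal C)$.

**The limit.** Following [16], place cup–caps on each bond of $J$ at Poisson rate $1/\delta$ during the time interval $[-T,T]$. Close the picture with rows of cups, and reweight by its value $\delta^\ell$, where $\ell$ is the number of loops. For local $b$, let $f_b$ be the value of the diagram with $b$ inserted at time $0$, divided by $\delta^\ell$. Expanding $e^{-T\mathsf h_J}$ gives

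$$\langle\Omega_J,b\Omega_J\rangle=\lim_{T\to\infty}\mathbb E_{J,T}f_b.$$

Shade the regions alternately, with the exterior unshaded. By Euler's formula,

$$\ell=2\,\#\text{clusters}-\#\text{cuts}+\#\text{bridges}-|J|.$$

So the law is the free random-cluster measure with $q=\delta^2$, cut rate $\delta^{-2}$ and bridge rate $1$. Its limit $\mathbb P$ is invariant under site and time translations. It is mixing, because the probability of a local increasing event, conditioned on the exterior of a large box, lies between its free and wired probabilities.

By the quoted theorem and self-duality, all primal and dual clusters are almost surely finite. Hence all loops are finite, and infinitely many loops surround each bounded set.

The function $f_b$ is bounded, since inserting a fixed diagram changes $\ell$ by a bounded amount. It depends only on the loops meeting the insertion, so it is locally constant at almost every configuration. The states therefore converge to the translation invariant state $\omega(b)=\mathbb Ef_b$.

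**Purity.** The limit $\omega$ is a ground state. In its GNS representation $(\pi,\mathcal H,\Omega)$, the dynamics is therefore implemented by $e^{it\mathcal L}\in\pi(B_k)''$, with $\mathcal L\ge0$ and $\mathcal L\Omega=0$ [12, Proposition 5.3.19].

Finite-volume time evolutions of a local $b$ converge in norm. By Lévy's continuity theorem, the spectral measure of $\mathsf h_J-\min\mathsf h_J$ in $b\Omega_J$ converges weakly to that of $\mathcal L$ in $b\Omega$. So $\langle b\Omega,e^{-s\mathcal L}b\Omega\rangle$ is the expected ratio of diagram values with $b$ inserted at time $0$ and $b^*$ at time $s$.

This ratio is bounded. It factorizes unless some loop meets both insertions, an event whose probability tends to $0$ as $s\to\infty$. By mixing, the expectation tends to $|\omega(b)|^2$. Thus $\ker\mathcal L=\mathbb C\Omega$. The projection onto the cyclic vector $\Omega$ then lies in $\pi(B_k)''$, so $\pi$ is irreducible.

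**Reduction to decay.** Let $(z,\sigma)\not\cong\mathbf 1$ be a simple object of $\mathcal Z(\mathcal C)$, with unitary half-braiding $\sigma$. Its DHR bimodule $\mathcal Y$ is the completion of the union of the spaces $\operatorname{Hom}(Y^{\otimes I},Y^{\otimes I}\otimes z)$ [11]. The multiplicity space $\operatorname{Hom}_{B_k}(\mathcal H,\mathcal Y\boxtimes\mathcal H)$ is finite dimensional, since $H_\omega$ is an object of $\mathrm{DHR}(B_k)$ [4].

If this space were nonzero, translation would have an eigenvector $W$ in it. Then $W\Omega\ne0$ would be an eigenvector of translation on $\mathcal Y\boxtimes\mathcal H$. It is therefore enough to show that translations tend weakly to zero there. By polarization and density, this reduces to showing

$$\omega(b_n)\to0,\qquad b_n=\langle\xi,\xi_n\rangle_{B_k},$$

for each local $\xi\in\mathcal Y$, where $\xi_n$ is its translate by $n$ sites. The diagram of $b_n$ consists of two boxes, $\xi^*$ and $\xi_n$, joined by a $z$-line that crosses the intervening strands by the half-braiding.

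**A surrounding loop is a strict contraction.** Encircling $v\in\operatorname{Hom}_{\mathcal C}(\mathbf 1,z)$ by a $Y$-loop defines an operator $C$ with

$$\langle v',Cv\rangle=\operatorname{Tr}_Y\big((1_Y\otimes v')^*\,\sigma_Y\,(v\otimes1_Y)\big).$$

For unit vectors, Cauchy–Schwarz bounds the modulus by $\operatorname{Tr}_Y1=\delta^2$. Equality forces $\sigma_Y(v\otimes1_Y)=1_Y\otimes\lambda v'$ for a scalar $\lambda$. Restricting to $\mathbf 1\subset Y$ gives $\lambda v'=v$. Since $Y$ generates $\mathcal C$, the vector $v$ is then a nonzero morphism $\mathbf 1\to(z,\sigma)$ in the centre, which is impossible. By finite dimensionality, $\|C\|\le\gamma\delta^2$ for some $0<\gamma<1$.

**Decay.** Insert $b_n$ into a configuration, keep the loops that meet the insertion, and draw the resulting diagram on the sphere. By naturality, the $z$-line slides past strands and boxes, and a curl contributes a phase. So the modulus of the value does not depend on the route of the $z$-line.

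Among the loops that touch neither box, suppose that $r$ separate the two boxes. Each of the others can be avoided by the $z$-line and contributes $\delta$, which cancels in $f_{b_n}$. If $r\le1$, only finitely many diagrams remain up to isotopy, independently of $n$.

If $r\ge2$, route the $z$-line across each separating loop once. Choose $2j\ge r-2$ consecutive separating loops that lie between two unshaded regions. They form $j$ concentric $Y$-loops. Up to a phase, the remaining diagram therefore has the value $\langle v',C^jv\rangle$, where $v,v'$ range over a finite set depending only on $\xi$. The denominator of $f_{b_n}$ still contains $\delta^{r}$. In all cases, then,

$$|f_{b_n}|\le c_\xi\,\gamma^{r/2},$$

with $c_\xi$ independent of $n$. Infinitely many finite loops surround the first box, so $r\to\infty$ almost surely as $n\to\infty$. Dominated convergence gives $\omega(b_n)\to0$. Hence $H_\omega=\mathbf 1$.

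**The case $k=2$.** The standard identification $e_i=(1+g_i)/2$ turns $\mathsf h_J$ into $-(\mathsf X_J+\mathsf Z_J)/2$ plus a constant. The row of cups has every $\sigma_z^j=1$, so $\operatorname{Hom}(\mathbf 1,Y^{\otimes J})$ is the flip-even subspace. This subspace contains the Perron–Frobenius vector of $T^\sharp_J$. Therefore $\omega=\phi_\sharp|_B$. ∎
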